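\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}{\mathrm c}
\newcommand{\kp}{{[\perp]}}
\newcommand{\Aut}{\operatorname{Aut}(B(\cH)^n_1)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Classification of homogeneous row contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A row contraction is homogeneous if it is unitarily equivalent to all its images under the free holomorphic automorphisms of the unit ball of $B(\cH)^n$. For every $n$, we classify the homogeneous row contractions, together with their associated projective representations, when these representations are of finite type. The complete unitary invariant is a family of contractions on an explicit signed graph, and we determine which families occur. As applications, we list all completely non-coisometric homogeneous row contractions with finite rank defect operator, and all homogeneous row contractions with an irreducible associated representation.

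For $n=1$ we remove the finiteness assumption. We find the characteristic functions of all contractions with an associated representation, and hence of all irreducible homogeneous contractions. Among them are irreducible contractions which are not of finite type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cH$ be a separable Hilbert space and let $T=[T_1,\ldots,T_n]$ be a row contraction on $\cH$, that is,
$$T_1T_1^*+\cdots+T_nT_n^*\le I.$$
The group $\Aut$ of free holomorphic automorphisms of the noncommutative ball acts on such tuples \cite{Po1}. Following Popescu \cite{Po2}, we call $T$ {\it homogeneous} if $\varphi(T)$ is unitarily equivalent to $T$ for every $\varphi\in\Aut$. If $T$ is also irreducible, these equivalences are implemented by a projective representation, said to be {\it associated} with $T$.

Arbitrary operators cannot be classified by spectral data in a Borel way \cite{Wa}. Homogeneous operators have enough symmetry to make an explicit classification plausible, and finding one is the main problem proposed in the survey of Bagchi and Misra \cite{BM2}. For $n=1$, after the work of Clark and Misra \cite{CM}, it has been solved for contractions with constant characteristic function \cite{BM1}, scalar weighted shifts \cite{BM3}, Cowen--Douglas operators \cite{KM1}, and shifts with two-dimensional blocks \cite{Ko}, \cite{Ha}. Bagchi, Hazra, and Misra \cite{BHM} showed that the existence of an associated representation is equivalent to a product formula for the characteristic function. What remains is to decide which such products are holomorphic. For $n\ge2$, there are commuting examples coming from homogeneous vector bundles \cite{KM2}. Popescu \cite{Po2} proved that completely non-coisometric (c.n.c.) row contractions with constant characteristic function are homogeneous. These are the multiples of the left creation operators, whose symmetries go back to Voiculescu \cite{Vo} (see also \cite{BT}).

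In this paper, we solve the classification problem for every $n$ under a finiteness condition, which holds whenever each representation of $U(n)$ has finite multiplicity. For $n=1$, we solve it for all contractions with an associated representation.

In Section 1, we identify the row contractions associated with a representation $\pi$ with the invariant maximal nonnegative subspaces of the Krein space $\pi\otimes\CC^{1,n}$. In Section 2, we compute this tensor product for irreducible $\pi=\sigma$. The outcome is a sign $\sgn(\sigma,\tau)\in\{-1,0,1\}$ for each simple Hermitian module $\tau$, read off from a rational function.

In Section 3, we prove the main theorem. If $\pi=\bigoplus\sigma\otimes\cK_\sigma$ is of finite type, then the row contractions associated with $\pi$ correspond bijectively to the families of contractions
$$X_\tau:\bigoplus_{\sgn(\sigma,\tau)=1}\cK_\sigma\longrightarrow\bigoplus_{\sgn(\sigma,\tau)=-1}\cK_\sigma,$$
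together with one projection for each $\sigma$ with non-real infinitesimal character. The only restriction is that $X_\tau$ be unitary when $\tau$ is not unitarizable. There are no relations between different $X_\tau$ and no convergence conditions.

In Section 4, we apply this to c.n.c. homogeneous row contractions with finite rank defect operator, for which the hypotheses on $\pi$ hold automatically. They are classified by families of subspaces along a modification of Young's lattice. For $n\ge2$, there is a continuum of them of rank one.

In Section 5, we take $n=1$ and allow continuous spectrum. The characteristic functions are parametrized, apart from a constant summand, by pairs of triangular contractions whose corners satisfy one equation
$$\theta_+W_*=W\theta_-,$$
where $W$ and $W_*$ are arbitrary positive nonsingular operators. For $n\ge2$, representations which are not of finite type are not treated here.

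Our tools are classical. They are angular operators in Krein spaces \cite{AI}, tensoring with a finite dimensional module as in the translation principle \cite{Zu}, and the characteristic identities for $\mathfrak{gl}_{n+1}$ \cite{Gr}, \cite{Mo}.

\section{Homogeneous row contractions and Krein spaces}

We use the defect operators $\Delta_T=(I-TT^*)^{1/2}$ and $\Delta_{T^*}=(I-T^*T)^{1/2}$, and denote the closures of their ranges by $\cD_T$ and $\cD_{T^*}$.

Let $V=\CC^{n+1}$, with basis $e_0,\ldots,e_n$ and form $[v,w]=v_0\bar w_0-\sum_{i\ge1}v_i\bar w_i$. Then $\cH\otimes V$ is a Krein space. We write $\cL^\kp$ for the orthogonal companion of a subspace $\cL$ with respect to the indefinite form. For a closed subspace $\cL$ of a Krein space, the following are equivalent \cite{AI}: $\cL$ is maximal nonnegative; $\cL$ is the graph of a contraction from the positive part to the negative part; $\cL$ is nonnegative and $\cL^\kp$ is nonpositive. Therefore
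$$T\longmapsto\cL_T:=\Big\{h\otimes e_0+\sum_{i=1}^nT_i^*h\otimes e_i:\ h\in\cH\Big\}$$
is a bijection from the row contractions onto the maximal nonnegative subspaces. For $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in U(1,n)$, we have
$$(I\otimes g)\cL_T=\cL_{\varphi_g(T)},\qquad\varphi_g(T):=(\bar a+Tb^*)^{-1}(c^*+Td^*).$$
By \cite{Po1}, the map $g\mapsto\varphi_g$ identifies $\Aut$ with $U(1,n)$ modulo scalars.

Let $G$ be the universal cover of $U(1,n)$, and let $K=U(n)\subset U(1,n)$ be the stabilizer of $e_0$. Denote by $E_{ij}$, $0\le i,j\le n$, the standard basis of $\fg=\mathfrak{gl}_{n+1}(\CC)$. A continuous unitary representation of $G$ has {\it level} $\kappa\in\mathbb R$ if $\sum_jE_{jj}$ acts as $\kappa$ and the action of $\mathfrak u(n)$ integrates to $K$.

Every continuous projective unitary representation of $\Aut$ lifts to a representation of some level. Indeed, it lifts uniquely to the universal cover of $SU(1,n)$ by Bargmann's theorem \cite{Ba}. An extension to $G$ is given by a choice of $\kappa$, and the requirement that the scalar $\exp(2\pi iE_{11})$ be $1$ fixes $\kappa$ modulo $n+1$. Thus the lift is unique up to a {\it twist} by $\det^j$, $j\in\ZZ$.

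We say that a representation $\pi$ of level $\kappa$ is {\it associated} with $T$ if
$$\varphi_g(T)_i=\pi(g)^*T_i\pi(g),\qquad g\in G,\ i=1,\ldots,n.$$
Part (ii) of the next result is due to Bagchi and Misra \cite{BM3} when $n=1$.

\begin{proposition}\label{krein}
Let $T$ be a row contraction. Then the following statements hold.
\begin{enumerate}
\item[(i)] $\pi$ is associated with $T$ if and only if $\cL_T$ is invariant under $\pi(g)\otimes g$ for all $g\in G$.
\item[(ii)] If $T$ is irreducible and homogeneous, then it has an associated representation, unique up to a twist.
\item[(iii)] An associated representation of level $\kappa$ induces representations $\rho$ on $\cD_T$ and $\rho_*$ on $\cD_{T^*}$ of level $\kappa+1$. On $K$, the representation $\rho$ is the restriction of $\pi$ to $\cD_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from $(U^*\otimes I)\cL_T=\cL_{U^*TU}$ for unitary $U$.

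For (ii), the pairs $(\varphi,U)$ with $\varphi(T)=U^*TU$ form a closed subgroup of the product of $\Aut$ and the unitary group with the strong topology. Its quotient by the scalars maps continuously and bijectively onto $\Aut$. Both groups are Polish, so the inverse is continuous. It is the required projective representation.

For (iii), the form takes the value $\|\Delta_Th\|^2$ at $(h,T^*h)\in\cL_T$. The space $\cL_T^\kp$ consists of the vectors $(Tk,k)$, $k\in\cH^{(n)}$, where the form takes the value $-\|\Delta_{T^*}k\|^2$. So the defect spaces are the Hausdorff completions of $\cL_T$ and $\cL_T^\kp$. Both subspaces are invariant, and $\pi(g)\otimes g$ preserves the form.
\end{proof}

\section{Representations of $U(1,n)$ and a signed graph}

By a {\it module} we mean a $(\fg,K)$-module. We index the irreducible representation of $K$ with highest weight $\nu$ by the strictly decreasing sequence of integers
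$$t=(t_1,\ldots,t_n),\qquad t_i=\nu_i-i,$$
called its {\it type}. The multiplicity space of $t$ in a module $X$ is denoted by $X_t$, and $\ep_1,\ldots,\ep_n$ is the standard basis of $\ZZ^n$.

The center of $U(\fg)$ is generated by the coefficients of the Capelli polynomial $\mathbf C(u)$. This polynomial acts as $\prod_{j=0}^n(u-\lambda_j+j)$ on the finite dimensional simple module with highest weight $\lambda_0\ge\cdots\ge\lambda_n$. If $e_{ij}$ are the matrix units on $V$, then
$$\Omega:=\sum_{i,j=0}^nE_{ij}\otimes e_{ji}$$
is an endomorphism of the module $X\otimes V$. The following identities of formal series in $u^{-1}$ are known (see \cite{Mo}). We verify them in our normalization.

\begin{lemma}
On $X\otimes V$, the Capelli polynomial acts as
\begin{equation}\label{cap}
(\mathbf C(u)\otimes I)\,(u-1-\Omega)(u-\Omega)^{-1}.
\end{equation}
On the vectors of type $t$ in $X$, the $(0,0)$ entry of the resolvent satisfies
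\begin{equation}\label{res}
\mathbf C(u)\,\big((u-\Omega)^{-1}\big)_{00}=\prod_{i=1}^n(u-t_i).
\end{equation}
\end{lemma}

\begin{proof}
The symmetric functions of $t$ are the eigenvalues of central elements of $U(\mathfrak{gl}_n)$. So both statements are identities with coefficients in $U(\fg)$, and it suffices to check them when $X$ is finite dimensional and simple.

Put $\chi_j=\lambda_j-j$. The summands of $X\otimes V$ are obtained by increasing one $\chi_j$ by $1$, and $\Omega$ acts on that summand as $\chi_j$. This gives \eqref{cap}. The types of $X$ are given by $\chi_i\le t_i<\chi_{i-1}$. For such $t$, the eigenvalues of $\Omega$ on $(X\otimes V)_t$ are $\chi_0$ and the $\chi_i$ with $\chi_i<t_i$. If we delete the row and column of $X_t\otimes e_0$, the eigenvalues become the $t_i$ with $\chi_i<t_i$. Cramer's rule gives \eqref{res}.
\end{proof}

If $\mathbf C$ acts on $X$ as a scalar polynomial $C$, then \eqref{cap} shows that $C(u)(u-\Omega)^{-1}$ is a polynomial in $u$. Hence $C(\Omega)=0$.

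Let $C$ be a monic polynomial of degree $n+1$. Cut $\ZZ$ between $r-1$ and $r$ for each integer root $r$ of $C$, and call the pieces $C$-{\it intervals}. A {\it label} is a pair $(C,I)$, where $I=I_1\times\cdots\times I_n$ and $I_1>\cdots>I_n$ are distinct $C$-intervals. It is {\it real} if $C$ has real coefficients. Its level is the sum of the roots of $C$ plus $\binom{n+1}2$. The next result restates the known description of the dual of $G$ (see \cite{Ot}, \cite{Kr}). We recall the argument because we need the matrix which appears in it.

\begin{proposition}\label{dual}
The simple modules correspond bijectively to the labels. On the module $(C,I)$ the Capelli polynomial acts as $C$, and the types are the elements of $I$, each with multiplicity one. The module has a nonzero invariant Hermitian form if and only if the label is real. It is unitarizable if and only if, in addition,
\begin{equation}\label{unit}
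(-1)^{i-1}C(x)\ge0,\qquad x\in I_i,\ i=1,\ldots,n.
\end{equation}
\end{proposition}

\begin{proof}
A nonzero multiplicity space of a simple module $X$ is a simple $U(\fg)^K$-module which determines $X$ \cite{LM}. The algebra $U(\fg)^K$ is generated by the centers of $U(\fg)$ and $U(\mathfrak{gl}_n)$ \cite{Jo}. So $X$ is multiplicity free and is determined by $C$ and any one of its types. In particular, $X$ is isomorphic to its dual with respect to transposition, and it is isomorphic to its Hermitian dual exactly when $C$ is real.

Let $t$ be a type of $X$. Then $(X\otimes V)_t$ has a basis formed by a vector $f$ coming from $X_t\otimes e_0$ and one vector $f_i$ for each type $t-\ep_i$ of $X$. In this basis,
\begin{equation}\label{arrow}
\Omega f=hf+\sum_ib_if_i,\qquad\Omega f_i=c_if+t_if_i.
\end{equation}
The number $b_i$ describes the transition from $t$ to $t-\ep_i$ under the operators $E_{0j}$, and $c_i$ describes the reverse transition under the $E_{j0}$. By the duality above, they vanish simultaneously. Relation \eqref{res} becomes
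\begin{equation}\label{weyl}
\frac{C(u)}{\prod_{i=1}^n(u-t_i)}=u-h-\sum_i\frac{b_ic_i}{u-t_i}.
\end{equation}
Thus there is a nonzero transition between $t$ and $t-\ep_i$ if and only if $C(t_i)\ne0$. In particular, $t_i$ and $t_{i+1}$ lie in different $C$-intervals, since otherwise $t_i$ could be lowered to $t_{i+1}$. If $t+\ep_i$ is strictly decreasing and is not a type of $X$, then $t_i+1$ is an eigenvalue of $\Omega$, and hence a root of $C$. So the types of $X$ form a product of $C$-intervals.

Conversely, let $(C,I)$ be a label and put $m_i=\min I_i$ for $i<n$. There is a principal series with types $\{t:t_i\ge m_i>t_{i+1},\ i<n\}$ whose Capelli polynomial has the roots $m_i$ and any two further prescribed roots. One of its simple subquotients has the label $(C,I)$.

Finally, if $X$ is Hermitian, then $\Omega$ is symmetric for the product form on $X\otimes V$. Therefore, the form of $X$ has the same sign on two adjacent types $t$ and $t-\ep_i$ if and only if $-b_ic_i>0$. Taking residues in \eqref{weyl}, we obtain \eqref{unit}.
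\end{proof}

Let $\Sigma_\kappa$ be the set of unitarizable labels of level $\kappa$. By \cite{HC}, it parametrizes the irreducible unitary representations of that level. For each real label $\tau$, fix a type $t_\tau$ of $\tau$ and an invariant form $\langle\cdot,\cdot\rangle_\tau$ which is positive on this type.

We now define the graph. For $\sigma=(C,I)\in\Sigma_\kappa$, a root $a$ of $C$, and a strictly decreasing $t\in\ZZ^n$, put
$$C^a(u):=C(u)\,\frac{u-a-1}{u-a},\qquad R_t(u):=\frac{\prod_{i=1}^n(u-t_i)}{C(u)}.$$
When $a$ is real, define
$$w(a,t):=\begin{cases}
\lim\limits_{u\to a}(u-a)^dR_t(u)&\text{if $t\in I$ and $R_t$ has a pole of odd order $d$ at $a$,}\\
-1&\text{if $t\notin I$, and $t-\ep_i\in I$, $t_i=a$ for some $i$,}\\
0&\text{otherwise.}
\end{cases}$$
For a real label $\tau=(D,J)$, let $\sgn(\sigma,\tau)$ be the sign of $w(a,t_\tau)$ if $D=C^a$ for a (necessarily unique) real root $a$, and let it be $0$ otherwise. We call $\tau$ a {\it successor} of $\sigma$ if $\sgn(\sigma,\tau)\ne0$. Each $\tau$ is a successor of only finitely many $\sigma$.

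Since $C$ has at least $n-1$ distinct integer roots, every root has multiplicity at most three. For the same reason, there is at most one pair of non-real roots, and they are simple.

\begin{lemma}\label{tensor}
Let $\sigma=(C,I)\in\Sigma_\kappa$. Then
$$Z_\sigma:=\sum_{a\in\mathbb R}\ker(\Omega-a)\cap\ran(\Omega-a)$$
is a neutral submodule of $\sigma\otimes V$. The quotient $Z_\sigma^\kp/Z_\sigma$ is the orthogonal direct sum of
\begin{enumerate}
\item[(i)] the successors $\tau$ of $\sigma$, each taken once, with the form $\sgn(\sigma,\tau)\langle\cdot,\cdot\rangle_\tau$;
\item[(ii)] if $C$ has non-real roots $a,\bar a$, the module $(C^a,I)\oplus(C^{\bar a},I)$, whose two summands are neutral and in duality.
\end{enumerate}
On a type $t$ of a successor with polynomial $C^a$, the form has the sign of $w(a,t)$.
\end{lemma}

\begin{proof}
Let $t\in I$. In \eqref{arrow} the $b_i$ are nonzero and the $t_i$ are distinct, so $f$ is cyclic for $\Omega$. Normalize $[f,f]=1$. By \eqref{res},
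$$[(u-\Omega)^{-1}f,f]=R_t(u).$$
Hence $\Omega$ has one Jordan block for each pole $a$ of $R_t$, and its size $d\le3$ is the order of the pole. Let $f_a$ be the component of $f$ in this block and put $N=\Omega-a$. For real $a$, the number $[N^{d-1}f_a,f_a]$ is the leading Laurent coefficient of $R_t$ at $a$.

If $d=1$, the block survives in $Z_\sigma^\kp/Z_\sigma$. If $d\ge2$, it meets $Z_\sigma$ in the neutral line $\CC N^{d-1}f_a$. It then contributes nothing to the quotient when $d=2$, and the class of $Nf_a$ when $d=3$. Thus it contributes a line with the sign of $w(a,t)$ exactly when $d$ is odd.

If $t\notin I$, then $t-\ep_i\in I$ for at most one $i$. In that case $(\sigma\otimes V)_t$ is a negative line on which $\Omega=t_i$.

For real $a$, the part of $Z_\sigma^\kp/Z_\sigma$ where $\Omega=a$ is therefore multiplicity free, and its form is nondegenerate on each type. Every submodule has an orthogonal complement, so this part is semisimple. By \eqref{cap}, its summands have the polynomial $C^a$, and Proposition \ref{dual} identifies them with the successors.

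For non-real $a$, the eigenspace has the types $I$, each once. Since $C^a$ and $C$ have the same integer roots, it is the simple module $(C^a,I)$. The remaining assertions follow from the symmetry of $\Omega$.
\end{proof}

\begin{lemma}\label{succ}
Let $\sigma=(C,I)\in\Sigma_\kappa$ and let $a$ be a real root of $C$. The successors with polynomial $C^a$ are as follows.
\begin{enumerate}
\item[(i)] If $a\notin\ZZ$ is simple, there is one. It is unitarizable if and only if $a$ lies in the convex hull of no $I_i$. If $a\notin\ZZ$ is double, there is none.
\item[(ii)] If $a\in\ZZ$ is simple, there is none when some $I_j=\{a\}$, and there is one otherwise. It fails to be unitarizable exactly when $a-1\in I_i$ and $(-1)^{i-1}C'(a)>0$ for some $i$.
\item[(iii)] If $a\in\ZZ$ is multiple, there is at most one with types in $I$ and at most one with types outside $I$. They are unitarizable.
\end{enumerate}
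\end{lemma}

\begin{proof}
In (i), a simple root gives $w(a,t)=\prod_j(a-t_j)/C'(a)$ on $I$, and a double root gives $w=0$.

In (ii), the cut below $a$ moves one step up. If some $I_j=\{a\}$, then $w(a,\cdot)=0$. Otherwise, the support of $w(a,\cdot)$ is a single product of $C^a$-intervals. It is obtained from $I$ by removing $a$ from the factor containing $a$ and adding $a$ to the factor containing $a-1$, when such factors exist. On the types in $I$, the sign of $\prod_j(a-t_j)/C'(a)$ is constant. Types outside $I$ occur exactly when $a-1\in I_i$ for some $i$. They have sign $-1$, while those in $I$ then have the sign of $(-1)^{i-1}C'(a)$.

In (iii), the set $\{a\}$ is a $C^a$-interval. The types in $I$ with $w\ne0$ are those having a coordinate equal to $a$ if the root is double, and those having none if it is triple. They form one product of $C^a$-intervals, if there are any, and the sign is constant on it. The types outside $I$ have $t_i=a$, where $a-1\in I_i$. They form a different product, with sign $-1$.
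\end{proof}

\section{Complete unitary invariants for homogeneous row contractions}

A representation of level $\kappa$ is of {\it finite type} if it has the form
\begin{equation}\label{pi}
\pi=\bigoplus_{\sigma\in\Sigma_\kappa}\sigma\otimes\cK_\sigma,
\end{equation}
where each type belongs to only finitely many $\sigma$ with $\cK_\sigma\ne0$. The Hilbert spaces $\cK_\sigma$ may be infinite dimensional. Every representation with finite $K$-multiplicities is of finite type. For a real label $\tau$, set
$$\cE_\tau^\pm:=\bigoplus_{\sgn(\sigma,\tau)=\pm1}\cK_\sigma.$$
A {\it system} on the spaces $\cK_\sigma$ consists of
\begin{enumerate}
\item[(a)] a contraction $X_\tau:\cE_\tau^+\to\cE_\tau^-$ for each unitarizable label $\tau$;
\item[(b)] a unitary operator $X_\tau:\cE_\tau^+\to\cE_\tau^-$ for each real label $\tau$ which is not unitarizable;
\item[(c)] an orthogonal projection $P_\sigma$ on $\cK_\sigma$ for each $\sigma$ whose polynomial has non-real roots.
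\end{enumerate}
Two systems are {\it equivalent} if there are unitary operators $\cK_\sigma\to\cK_\sigma'$ which intertwine all these operators.

\begin{theorem}\label{main}
Let $n\ge1$ and let $\pi$ be the representation \eqref{pi}, of finite type. The row contractions with which $\pi$ is associated are in one-to-one correspondence with the systems on the spaces $\cK_\sigma$. Moreover, the following statements hold.
\begin{enumerate}
\item[(i)] Two pairs $(T,\pi)$ and $(T',\pi')$ are unitarily equivalent if and only if their systems are equivalent.
\item[(ii)] For irreducible homogeneous row contractions of finite type, with the normalization $0\le\kappa<n+1$, the level and the system form a complete unitary invariant of $T$ itself.
\item[(iii)] The representations on the defect spaces are
$$\rho=\bigoplus_\tau\tau\otimes\overline{\ran}\,(I-X_\tau^*X_\tau),\qquad\rho_*=\bigoplus_\tau\tau\otimes\overline{\ran}\,(I-X_\tau X_\tau^*).$$
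\end{enumerate}
\end{theorem}

\begin{proof}
The module of $K$-finite vectors of $\cH\otimes V$ is the algebraic direct sum
$$Y=\bigoplus_\sigma(\sigma\otimes V)\otimes\cK_\sigma.$$
Its vectors are analytic, so the closure of a submodule is $G$-invariant \cite{HC}. Conversely, the $K$-finite vectors of a closed $G$-invariant subspace form a dense submodule. The isotypic decomposition is orthogonal for both the definite and the indefinite form. By Proposition \ref{krein}, we must therefore find all submodules $L\subset Y$ such that each $L_t$ is maximal nonnegative in the Krein space $Y_t$.

Let $L$ be such a submodule and put $Z=\bigoplus Z_\sigma\otimes\cK_\sigma$. First, we prove that
\begin{equation}\label{forced}
Z\subset L\subset Z^\kp.
\end{equation}
Fix $t$. Only finitely many $\sigma$ contribute to $Y_t$, so the center of $U(\fg)$ acts on $Y_t$ through a finite dimensional algebra. Hence $L_t$ and $L_t^\kp$ split along its generalized eigenspaces. Consider the one corresponding to a real polynomial $D$. It is the orthogonal sum of the generalized $a$-eigenspaces of $\Omega$ in $(\sigma\otimes V)_t\otimes\cK_\sigma$, over the pairs $(\sigma,a)$ with $\sigma=(C,I)$ and $C^a=D$. Let $N_a$ be $\Omega-a$ on the summands with the given $a$, and $0$ on the others. By \eqref{cap}, for large $u$ the operator $\mathbf C(u)/D(u)$ is unipotent on this space, and its logarithm is
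$$\sum_a\sum_{j=1}^2\frac{N_a^j}{j}\left(\frac1{(u-a)^j}-\frac1{(u-a-1)^j}\right).$$
The rational functions in this sum are linearly independent, as one sees from the pole at the smallest $a$. Consequently, each $N_a$ leaves $L_t$ and $L_t^\kp$ invariant. A nilpotent symmetric operator on a definite inner product space is zero. Applying this to the quotients of $L_t$ and $L_t^\kp$ by their neutral vectors, we get
\begin{equation}\label{nil}
[N_a^jx,x]=0,\qquad j\ge1,\quad x\in L_t\cup L_t^\kp.
\end{equation}

Suppose that $N_a\ne0$. A Jordan block of size $d\ge2$ occurs only if $t$ is a type of $\sigma$. The polynomial of $\sigma$ is determined by $a$ and $D$, so there is exactly one such $\sigma$. Write the component of $x$ in this block as $\sum_{j<d}N^jf_a\otimes k_j$, with $k_j\in\cK_\sigma$. Then
$$[N_a^{d-1}x,x]=[N^{d-1}f_a,f_a]\,\|k_0\|^2.$$
The first factor is nonzero, so \eqref{nil} gives $k_0=0$. Thus $N^{d-1}f_a\otimes\cK_\sigma$ is orthogonal to both $L_t$ and $L_t^\kp$, and it is contained in $L_t\cap L_t^\kp$. These spaces span $Z_t$, which proves \eqref{forced}.

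For a closed subspace between $Z_t$ and $Z_t^\kp$, the conditions $L_t\ge0$ and $L_t^\kp\le0$ can be checked in the quotient. By Lemma \ref{tensor}, the module $Z^\kp/Z$ is the orthogonal sum of the modules
$$\tau\otimes(\cE_\tau^+\oplus\cE_\tau^-)\qquad\text{and}\qquad\big((C^a,I)\otimes\cK_\sigma\big)\oplus\big((C^{\bar a},I)\otimes\cK_\sigma\big).$$
Here $\tau$ runs over the real labels, and $\sigma=(C,I)$ over the labels having a root $a$ with $\operatorname{Im}a>0$. We fix the identifications in Lemma \ref{tensor} once and for all. The simple modules displayed are pairwise non-isomorphic, because the non-real roots $a+1$, $\bar a$ of $C^a$ determine $a$ and $C$. Hence $L/Z$ is the sum of modules
$$\tau\otimes\cL_\tau,\qquad(C^a,I)\otimes\cL_\sigma',\qquad(C^{\bar a},I)\otimes\cL_\sigma'',$$
for closed subspaces $\cL_\tau\subset\cE_\tau^+\oplus\cE_\tau^-$ and $\cL_\sigma',\cL_\sigma''\subset\cK_\sigma$. Every choice of such subspaces defines a submodule $L$ satisfying \eqref{forced}. It remains to decide when all $L_t$ are maximal nonnegative.

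On a type $t$ of $\tau$, the form is a nonzero real multiple of $\|k^+\|^2-\|k^-\|^2$, where $k^\pm\in\cE_\tau^\pm$. If $\tau$ is unitarizable, all these multiples are positive, and the condition says that $\cL_\tau$ is the graph of a contraction $X_\tau$. Otherwise both signs occur. Then $\cL_\tau$ must be both maximal nonnegative and maximal nonpositive, which means that it is the graph of a unitary operator.

On a type of the second kind of summand, the form is $2\operatorname{Re}\big(\zeta\langle k',k''\rangle\big)$ with $\zeta\ne0$. The subspace $\cL_\sigma'\oplus\cL_\sigma''$ is nonnegative if and only if $\cL_\sigma'\perp\cL_\sigma''$. Its companion is nonpositive if and only if $(\cL_\sigma')^\perp\perp(\cL_\sigma'')^\perp$. So the condition says that $\cL_\sigma'$ and $\cL_\sigma''$ are the range and the kernel of an orthogonal projection $P_\sigma$. This establishes the correspondence.

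A unitary operator intertwining $\pi$ and $\pi'$ has the form $\bigoplus I\otimes U_\sigma$. It intertwines $T$ and $T'$ exactly when it carries $L$ onto $L'$. This proves (i), and (ii) follows by Proposition \ref{krein}. Taking the Hausdorff completions of $L$ and $L^\kp$, we obtain (iii).
\end{proof}

\begin{corollary}\label{irr}
An irreducible representation $\sigma=(C,I)$ is associated with a row contraction if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] no simple real non-integer root of $C$ lies in the convex hull of any $I_i$;
\item[(ii)] $(-1)^{i-1}C'(a)<0$ whenever $a$ is a simple integer root, $a-1\in I_i$, and no $I_j$ equals $\{a\}$.
\end{enumerate}
In this case, there is exactly one such row contraction if all roots of $C$ are real, and there are exactly two otherwise.
\end{corollary}

\begin{proof}
For each successor $\tau$, one of the spaces $\cE_\tau^\pm$ is $\CC$ and the other is $0$. So a system exists if and only if all successors are unitarizable, and then only $P_\sigma\in\{0,1\}$ can vary. Now apply Lemma \ref{succ}.
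\end{proof}

The proof of Theorem \ref{main} computes $T$, since $L_t$ is the graph of $T^*$ on the type $t$. In Corollary \ref{irr}, the line $L_t$ is spanned by an eigenvector of \eqref{arrow} which is nonnegative for the form. If $a$ is its eigenvalue, then the weight of $T^*$ from $t$ to $t-\ep_i$, in orthonormal bases, is
$$\frac{b_i}{a-t_i},\qquad\text{where }\ |b_i|^2=\frac{C(t_i)}{\prod_{j\ne i}(t_i-t_j)}.$$
For $n=1$, the polynomial $C=(u+1)(u+\lambda)$, with $\lambda\ge1$ and $I=[-1,\infty)$, gives the shift with weights $\sqrt{\nu/(\nu+\lambda-1)}$, $\nu\ge1$, as in \cite{BM3}. Condition (i) excludes the complementary series when $n=1$. When $n=2$, the complementary series with $C=u(u-a)(u-b)$, $-1<a<b<0$, satisfies both conditions.

\section{Homogeneous row contractions with finite rank defect operator}

In this section, partitions have at most $n$ rows and are regarded as highest weights of $K$. For a partition $\lambda$, put $r_i=\lambda_i-i$ and $s=\kappa-|\lambda|$. Let $\sigma_\lambda$ and $\tau_\lambda$ be the labels containing the type $r$ and having the polynomials
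$$(u-s)\prod_i(u-r_i)\qquad\text{and}\qquad(u-s-1)\prod_i(u-r_i),$$
respectively. Their levels are $\kappa$ and $\kappa+1$. Every label of level $\kappa$ whose types all come from partitions is some $\sigma_\lambda$. Indeed, the numbers $\min I_i$ are roots, and the level determines the last root.

We write $\lambda\to\mu$ in the following two cases:
\begin{enumerate}
\item[(a)] $\mu$ is obtained by adding one box to $\lambda$, and $\mu$ is not a single column;
\item[(b)] $\lambda=(1^\ell)$ and $\mu=(1^{\ell+2})$ for some $\ell\ge0$.
\end{enumerate}

\begin{lemma}\label{young}
Let $\kappa=-1$ or $\kappa<-n$. Then all $\sigma_\lambda$ and $\tau_\lambda$ are unitarizable, and $\sgn(\sigma_\lambda,\tau_\lambda)=1$. The other successors of $\sigma_\lambda$ have sign $-1$. They are the $\tau_\mu$ with $\lambda\to\mu$ if $\kappa=-1$, and the $\tau_\mu$ with $\mu$ obtained by adding one box to $\lambda$ if $\kappa<-n$.
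\end{lemma}

\begin{proof}
Let $\lambda$ have $\ell$ nonzero rows and put $r_0=\infty$. An integer $x$ with $r_i<x<r_{i-1}$ satisfies $x\ge1-n$ and $x\ge-\ell$. In both cases, $x\ge s+1$. This gives \eqref{unit} for $\sigma_\lambda$ and $\tau_\lambda$, and shows that the intervals of $\sigma_\lambda$ are $I_i=[r_i,r_{i-1})$. The equality $x=s+1$ occurs exactly when $\kappa=-1$, $\lambda=(1^\ell)$, and $i=\ell+1$. We call this the exceptional case.

Since $R_r(u)=1/(u-s)$, the label $\tau_\lambda$ is a successor with sign $1$. Suppose that $r_i\ne s$. If $\lambda+\ep_i$ is not a partition, then $I_i=\{r_i\}$ and the root $r_i$ gives no successor. If it is a partition, then $r_i>s$, and
$$R_{r+\ep_i}(u)=\frac{u-r_i-1}{(u-s)(u-r_i)}$$
has a negative residue at $r_i$. This gives the successor $\tau_{\lambda+\ep_i}$.

By Lemma \ref{succ}, any further successor comes from a double root $s=r_j$ and has its types outside $I$. Such types exist exactly when $j<n$ and $I_j\ne\{r_j\}$. This is the exceptional case with $\ell+2\le n$, and the successor is $\tau_{(1^{\ell+2})}$.
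\end{proof}

Suppose that $\kappa<-n$, and let $V_\lambda$ be the representation of $K$ with highest weight $\lambda$. By Pieri's rule, the systems for $\bigoplus\sigma_\lambda\otimes\cK_\lambda$ are the same as the $K$-equivariant row contractions on $\bigoplus V_\lambda\otimes\cK_\lambda$. Thus each of these gives rise to a homogeneous row contraction. The level $\kappa=-1$ leads to the following result, in which no associated representation is assumed.

\begin{theorem}\label{rank}
Let $1\le p<\infty$. The unitary equivalence classes of homogeneous c.n.c. row contractions with $\rank\Delta_T=p$ correspond bijectively to the recursively chosen families of subspaces
\begin{equation}\label{flags}
\cK_\emptyset=\CC^p,\qquad\cK_\mu\subset\bigoplus_{\lambda\to\mu}\cK_\lambda\quad(\mu\ne\emptyset),
\end{equation}
modulo the action of $U(p)$. All these row contractions are pure.
\end{theorem}

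\begin{proof}
Let $T$ be homogeneous and c.n.c., with $\rank\Delta_T=p$. Then $\cH$ is the closed span of the spaces $T_\alpha\cD_T$, where $\alpha$ runs over all words \cite{Po2}. An operator commuting with all $T_i$ and $T_i^*$ is therefore determined by its restriction to $\cD_T$, and $T$ is a finite direct sum of irreducible tuples. The group $\Aut$ permutes their equivalence classes. Being generated by divisible subgroups, it acts trivially on this finite set. So each summand is homogeneous, and has an associated representation by Proposition \ref{krein}.

The corresponding representation $\rho$ is finite dimensional and unitary, hence a multiple of a character $\det^j$. After twisting each summand, we obtain a representation $\pi$ of level $-1$, associated with $T$, for which $\rho$ is trivial. Any unitary equivalence between two such tuples intertwines these representations. Indeed, $G$ acts isometrically on the finite dimensional space of operators which intertwine the tuples and their adjoints. The action factors through the noncompact simple group $\Aut$, so it is trivial.

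The map $T:\cH\otimes\CC^n\to\cH$ is $K$-equivariant. So the span of the spaces $T_\alpha\cD_T$ with $|\alpha|=k$ is a quotient of $\CC^p\otimes(\CC^n)^{\otimes k}$. Consequently, all types of $\pi$ come from partitions and have finite multiplicity, and $\pi=\bigoplus\sigma_\lambda\otimes\cK_\lambda$. By Theorem \ref{main} and Lemma \ref{young}, the tuple $T$ is classified by contractions
$$X_\mu:\cK_\mu\to\bigoplus_{\lambda\to\mu}\cK_\lambda.$$
The module $\tau_\emptyset$ is trivial, and the other $\tau_\mu$ are infinite dimensional. By Theorem \ref{main}(iii), we have $\rank\Delta_T=p$ if and only if $\dim\cK_\emptyset=p$ and $X_\mu$ is an isometry for every $\mu\ne\emptyset$. Regarding these isometries as inclusions, we obtain \eqref{flags}. An equivalence of two such systems is determined, by induction on $|\mu|$, by its action on $\cK_\emptyset$.

Conversely, each family \eqref{flags} is a system for a representation of finite type, since $\nu$ occurs in $\sigma_\lambda$ only if $\lambda\subset\nu$. For the resulting row contraction, each $T_i^*$ lowers the degree $|\nu|\ge0$ by one. Hence $T$ is pure, and in particular c.n.c.
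\end{proof}

For $n=1$ no arrow leaves $\emptyset$, and we find only the multiples of the unilateral shift. For $n\ge2$ there are two paths from $\emptyset$ to $(3,2)$, so there is a continuum of inequivalent examples with $p=1$.

By Theorem \ref{main}(iii), $T$ is a row isometry exactly when all inclusions in \eqref{flags} are equalities. Thus the projective representation on the full Fock space, constructed in \cite{Vo} and \cite{Po2}, contains $\sigma_\lambda$ as many times as there are paths from $\emptyset$ to $\lambda$. These paths are the standard tableaux whose first ascent is even, which appear in the work of D\'esarm\'enien and Wachs on derangements \cite{DW}.

\section{Characteristic functions of homogeneous contractions}

In this section $n=1$, and the associated representation is arbitrary. The unitary part of a homogeneous contraction has rotation invariant spectral type and multiplicity, so it is a multiple of the bilateral shift. We may therefore assume that $T$ is completely non-unitary (c.n.u.). It is then determined by its characteristic function \cite{SF}, which satisfies
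$$\Theta_T(z)\Delta_{T^*}=\Delta_T(I-zT^*)^{-1}(z-T).$$
This formula says that $-\Theta_T(z)$ is induced by the projection of $\cL_T^\kp$ into $\cL_T$ along $\cH\otimes(ze_0+e_1)$. Hence, if $T$ has an associated representation, then $\Theta=\Theta_T$ is {\it covariant}:
\begin{equation}\label{cov}
\Theta(\varphi_g(z))=\rho(g)\Theta(z)\rho_*(g)^{-1},\qquad g\in G,\ |z|<1.
\end{equation}
This is the product formula of \cite{BHM}. It is also proved there that, conversely, a c.n.u. contraction has an associated representation if its characteristic function satisfies \eqref{cov} for two representations of the same level. Our task is to solve \eqref{cov}.

Fix the level $2c+1$ and put $o=c-\frac12$. The polynomials of this level are $(u-c)^2+q$. By Proposition \ref{dual} (see also \cite{Pu}), the irreducible unitary representations are of two kinds.
\begin{enumerate}
\item[(a)] The continuous series, with $I=\ZZ$ and $q>-\operatorname{dist}(c,\ZZ)^2$.
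\item[(b)] One representation $\delta_r$ for each $r\in\ZZ$. Its interval is $[r,\infty)$ if $r>o$, it is $(-\infty,r]$ if $r<o$, and it is $\{r\}$ if $r=o$.
\end{enumerate}
A representation $\rho$ of this level is thus given by the multiplicity spaces $\cK_r$ of the $\delta_r$, and a self-adjoint operator $Q$ on a space $\cK_\co$ which describes the continuous series. We encode $Q$ by
$$W:=\big(\cosh(2\pi\sqrt Q)-\cos2\pi c\big)^{1/2}.$$
This function maps the range of $q$ in (a) homeomorphically onto $(0,\infty)$. So $W$ is an arbitrary positive nonsingular self-adjoint operator, possibly unbounded.

Extend $Q$ to each $\cK_r$ by the value of $q$ for $\delta_r$, and put $C(t)=(t-c)^2+Q$. The space of vectors of type $t$ can be identified with
$$\cF_t:=\cK_\co\oplus\bigoplus_{r:\ t\text{ is a type of }\delta_r}\cK_r$$
in such a way that $E_{10}:\cF_{t-1}\to\cF_t$ is $C(t)^{1/2}$, by \eqref{weyl}. Set
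$$\cK_+:=\cK_\co\oplus\bigoplus_{r>o}\cK_r,\qquad\cK_-:=\cK_\co\oplus\bigoplus_{r<o}\cK_r,$$
and let $\cK_o=0$ if $o\notin\ZZ$. A star in the subscript denotes the same objects for $\rho_*$.

\begin{theorem}\label{one}
The contractive holomorphic functions satisfying \eqref{cov} are in one-to-one correspondence with the triples of contractions
$$\theta^0:\cK_{*o}\to\cK_o,\qquad\theta_+:\cK_{*+}\to\cK_+,\qquad\theta_-:\cK_{*-}\to\cK_-$$
which have the following properties:
\begin{enumerate}
\item[(i)] $\theta_+\cK_{*\co}\subset\cK_\co$, and $\theta_+\cF_{*t}\subset\cF_t$ for $t>o$;
\item[(ii)] $\theta_-^*\cK_\co\subset\cK_{*\co}$, and $\theta_-^*\cF_t\subset\cF_{*t}$ for $t<o$;
\item[(iii)] $\langle\theta_+W_*\xi,\eta\rangle=\langle\theta_-\xi,W\eta\rangle$ for all $\xi\in\operatorname{dom}W_*$ and $\eta\in\operatorname{dom}W$.
\end{enumerate}
The operator $\theta^0$ is a constant direct summand of $\Theta$. The rest of $\Theta$ is given by \eqref{cov} and \eqref{sol} below.
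\end{theorem}

\begin{proof}
First, we assume that $W$ and $W_*$ are bounded and invertible, and that only finitely many $\cK_r$ and $\cK_{*r}$ are nonzero.

A bounded function satisfying \eqref{cov} is determined by $\theta=\Theta(0)$. This can be any bounded operator of the form $\bigoplus\theta_t$ with $\theta_t:\cF_{*t}\to\cF_t$, and $\|\Theta(z)\|=\|\theta\|$. For smooth vectors $\xi,\eta$, the function $\langle\Theta(z)\xi,\eta\rangle$ is smooth. By covariance, all these functions are holomorphic if and only if they all satisfy the Cauchy--Riemann equation at $0$. For $g=\exp(\bar\zeta E_{10}+\zeta E_{01})$, we have $\varphi_g(0)=\zeta+O(|\zeta|^3)$. Therefore $\Theta$ is holomorphic if and only if $\theta$ intertwines the operators $E_{10}$, that is,
\begin{equation}\label{rec}
\theta_t\,C_*(t)^{1/2}=C(t)^{1/2}\,\theta_{t-1}\quad\text{on }\cF_{*,t-1},\qquad t\in\ZZ.
\end{equation}

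If $o\in\ZZ$, then $C(o)$ and $C(o+1)$ vanish on $\cK_o$ and are invertible on $\cK_\co$. Relation \eqref{rec} for $t=o+1$ gives $\theta_o\cK_{*o}\subset\cK_o$, and its adjoint for $t=o$ gives $\theta_o^*\cK_o\subset\cK_{*o}$. So an arbitrary constant summand $\theta^0$ splits off. From now on, assume that $\cK_o=\cK_{*o}=0$.

On $\cF_t$, define
$$\gamma_t:=\prod_{j>t}\left(\frac{C(j)}{(j-c)^2+1}\right)^{1/2}\ \ (t\ge o),\qquad\beta_t:=\prod_{j\le t}\left(\frac{C(j)}{(j-c)^2+1}\right)^{1/2}\ \ (t\le o).$$
The products converge in norm to invertible operators, and $\gamma_t\to I$, $\beta_{-t}\to I$ as $t\to\infty$. For $t-1\ge o$, relation \eqref{rec} says that $\gamma_t\theta_t\gamma_{*t}^{-1}$ extends $\gamma_{t-1}\theta_{t-1}\gamma_{*,t-1}^{-1}$. For $t\le o$, its adjoint says that $\beta_{*,t-1}\theta_{t-1}^*\beta_{t-1}^{-1}$ extends $\beta_{*t}\theta_t^*\beta_t^{-1}$. Since $\cF_{\pm t}=\cK_\pm$ for large $t$, these relations hold if and only if
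\begin{equation}\label{sol}
\theta_t=\gamma_t^{-1}\,\theta_+\,\gamma_{*t}\quad(t\ge o),\qquad\theta_t^*=\beta_{*t}^{-1}\,\theta_-^*\,\beta_t\quad(t\le o)
\end{equation}
for bounded operators $\theta_\pm$ such that $\theta_+\cF_{*t}\subset\cF_t$ for $t\ge o$ and $\theta_-^*\cF_t\subset\cF_{*t}$ for $t\le o$. In this case, $\theta_t\to\theta_\pm$ in norm as $t\to\pm\infty$.

One condition remains. If $o\in\ZZ$, then $\cF_o=\cK_\co$ and the two formulas for $\theta_o$ must agree. If $o\notin\ZZ$, we must impose \eqref{rec} for $t=\lceil o\rceil$. Here $C(t)$ vanishes on $\cK_{t-1}$ and $\cK_t$. So this relation amounts to the inclusions $\theta_+\cK_{*\co}\subset\cK_\co$ and $\theta_-^*\cK_\co\subset\cK_{*\co}$, together with its compression to the continuous parts. The product formula for the sine gives
$$\prod_{j\in\ZZ}\frac{(j-c)^2+q}{(j-c)^2+1}=\frac{\cosh(2\pi\sqrt q)-\cos2\pi c}{\cosh2\pi-\cos2\pi c}.$$
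Hence, in both cases, the equation between the continuous parts is (iii). We have shown that the bounded holomorphic solutions correspond to the pairs of bounded operators satisfying (i)--(iii).

Next, we prove that
\begin{equation}\label{norm}
\|\theta\|=m:=\max\{\|\theta_+\|,\|\theta_-\|\}.
\end{equation}
Clearly $\|\theta\|\ge m$. Let $\Pi_t$ be the projection onto the vectors of type $t$. In an infinite dimensional irreducible unitary representation, $\Pi_t$ has rank at most one and the matrix coefficients vanish at infinity modulo the center \cite{HM}. By direct integral decomposition and dominated convergence, $\Pi_t\rho_*(g)^{-1}\xi\to0$ as $|\varphi_g(0)|\to1$, for every $\xi$. On the other hand,
$$\|\Theta(\varphi_g(0))\xi\|^2=\sum_t\|\theta_t\Pi_t\rho_*(g)^{-1}\xi\|^2,$$
and for each $\epsilon>0$ only finitely many $t$ satisfy $\|\theta_t\|>m+\epsilon$. Thus $\limsup_{|z|\to1}\|\Theta(z)\xi\|\le m\|\xi\|$. The maximum principle gives \eqref{norm}, and the theorem follows under our temporary assumption.

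In the general case, let $P_k$ be the sum of the spectral projection of $W$ for $[1/k,k]$ and the projections onto the $\cK_r$ with $|r|\le k$. Define $P_{*k}$ in the same way. These projections commute with the representations and increase to the identity. A contractive solution $\Theta$ is the same as a compatible sequence of contractive solutions $P_k\Theta P_{*k}$. Likewise, a triple of contractions satisfies (i)--(iii) if and only if all its compressions do. Formula \eqref{sol} commutes with these compressions, so the general case follows from the one just proved.
\end{proof}

A contractive holomorphic function is the direct sum of a purely contractive function and a constant unitary operator \cite{SF}. The second summand acts on the space $\{\xi:\|\Theta(z)\xi\|=\|\xi\|\}$, which does not depend on $z$. Under \eqref{cov}, it is therefore a unitary equivalence between subrepresentations of $\rho_*$ and $\rho$. We call a triple {\it reduced} if it has no nonzero direct summand induced by such an equivalence.

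\begin{corollary}
The c.n.u. contractions which have an associated representation are precisely, up to unitary equivalence, the Sz.-Nagy--Foia\c s models of the functions given by the reduced triples. They include all irreducible homogeneous contractions. For these, with the normalization $0\le c<1$, the number $c$, the spaces $\cK_r$, $\cK_{*r}$, and the operators $W,W_*,\theta^0,\theta_+,\theta_-$ form a complete unitary invariant.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{one} and the result of \cite{BHM} recalled after \eqref{cov}. An irreducible homogeneous contraction is c.n.u. By Proposition \ref{krein}, it has an associated representation, and $\rho,\rho_*$ are canonical once $c$ is normalized. So the data are unitary invariants. They determine $\Theta_T$, and hence $T$.
\end{proof}

\begin{corollary}
There are irreducible homogeneous contractions which are not of finite type.
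\end{corollary}

\begin{proof}
Let $\rho$ and $\rho_*$ be irreducible representations of the continuous series, with parameters $q\ne q_*$. Choose nonzero scalars $\theta_\pm$ of modulus at most one with $\theta_+W_*=W\theta_-$. By \eqref{rec}, the sequence $|\theta_t|$ is strictly monotone. In particular, $\Theta$ is purely contractive. The operator $\Theta'(0)=E_{01}\theta-\theta E_{01}$ is a weighted shift, whose weights have the nonzero moduli
$$|\theta_{t-1}|\,|q-q_*|\,C_*(t)^{-1/2}.$$

Suppose that $U\Theta(z)=\Theta(z)U_*$ for all $z$, with $U$ and $U_*$ unitary. Taking $z=0$, we see that $U$ and $U_*$ are diagonal, with the same entries. The relation for $\Theta'(0)$ then shows that they are scalar. Consequently, the model $T$ of $\Theta$ is irreducible, and the representations on its defect spaces are $\rho$ and $\rho_*$, up to a twist.

If $T$ were of finite type, then $\rho$ would be a successor of a unitarizable label $(C,I)$, by Theorem \ref{main}(iii). The roots $a,b$ of $C$ would be real and non-integer. By \eqref{unit}, they would lie in the same component of $\mathbb R\setminus\ZZ$. But then an integer separates $a+1$ from $b$, and the successor is not unitarizable. This contradiction completes the proof.
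\end{proof}

\end{document}
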